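\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conv}[theo]{Convention}
\newtheorem{setup}[theo]{Setup}
\numberwithin{equation}{section}

\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\bu}{\bullet}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\qlb}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\LG}{{}^{L}G}
\newcommand{\LM}{{}^{L}M}
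\newcommand{\bP}{\mathbf{P}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\mathrm{act}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}

\title[Local shtukas beyond generous parameters]{The cohomology of moduli spaces of local shtukas beyond generous parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

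\begin{document}

\begin{abstract}
Hansen and Johansson gave a formula for the $\rho$-isotypic cohomology of moduli spaces of local shtukas, with its Weil group action, when the Fargues--Scholze parameter of $\rho$ is generous. We prove this formula for every $\rho$ up to explicit unipotent operators, and exactly for all strongly semisimple parameters. Conversely, we show that it fails at every other parameter which is generic or is induced from an elliptic Fargues--Scholze parameter of a Levi subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Our aim in this paper is to find the range of validity of a formula of Hansen and Johansson \cite{HJ}. Let $E$ be a nonarchimedean local field of residue characteristic $p$, let $\ell\neq p$ be a prime, and let $G/E$ be a connected reductive group. Choose $b\in B(G)$ and conjugacy classes of cocharacters $\mu_\bu=(\mu_i)_{i\in I}$, with reflex fields $E_i$. These data define a tower of moduli spaces of local shtukas. Given an irreducible smooth $\qlb$-representation $\rho$ of $G_b(E)$, we write
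\[
R\Gamma(G,b,\mu_\bu)[\rho]
\]
for the $\rho$-isotypic intersection cohomology of the tower, normalized as in \cite[\S 3]{HJ}. This is a complex of $G(E)$-representations on which $W_{E_\bu}=\prod_iW_{E_i}$ acts. Let $\varphi:W_E\to\LG(\qlb)$ be the Fargues--Scholze parameter of $\rho$ \cite{FS}, and let $S_\varphi\subseteq\wh G$ be its centralizer. Let $V=\boxtimes_iV_i$ be dual to the representation of highest weight $\mu_\bu$. Composing with $\varphi$ turns $V$ into a representation $V_\varphi$ of $S_\varphi\times W_{E_\bu}$. The formula in question is
\begin{equation}\label{formula}
R\Gamma(G,b,\mu_\bu)[\rho]\;\cong\bigoplus_{\delta\in\Irr(S_\varphi)}C_\delta\boxtimes\Hom_{S_\varphi}(\delta,V_\varphi),
\end{equation}
where the $C_\delta$ are complexes of $G(E)$-representations. Unless we say otherwise, it is meant in the derived category of $G(E)\times W_{E_\bu}$-representations.

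A semisimple parameter $\varphi$ is \emph{strongly semisimple} if it is the only $L$-parameter with semisimplification $\varphi$. It is \emph{generous} if moreover the fibre over $\varphi$ of the map from the stack of $L$-parameters to its coarse moduli space is reduced. It is \emph{generic} if every $L$-parameter with semisimplification $\varphi$ has trivial monodromy. The main theorem of \cite{HJ} proves \eqref{formula} for generous $\varphi$, and the following is stated there as an expectation.

\begin{conj}[{\cite[Rem.~3.9(1)]{HJ}}]\label{conjecture}
Formula \eqref{formula} holds whenever $\varphi$ is strongly semisimple.
\end{conj}

The gap between the two conditions already appears for $\SL_2$: the parameters of its reducible unitary principal series are strongly semisimple, but not generous. Our main theorem makes no assumption on $\varphi$, and its last part is Conjecture \ref{conjecture}. Fix a Frobenius element $\Fr\in W_E$ and a tame character $t_\ell:I_E\to\Z_\ell$.

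\begin{theo}\label{main}
Let $G$, $b$ and $\rho$ be arbitrary. There are bounded complexes $C_\delta$ with finite length cohomology, independent of $\mu_\bu$, with the following properties.
\begin{enumerate}
\item Formula \eqref{formula} holds in the derived category of $G(E)$-representations. Under this isomorphism an element $w=\Fr^n\gamma\in W_{E_i}$, with $\gamma\in I_E$, acts on the left hand side by
\[
\exp(nx_i)\,\varphi_i(w)\,\exp(t_\ell(\gamma)N_i).
\]
Here $\varphi_i(w)$ is its action on the right hand side, and the $x_i$ and $N_i$ are commuting nilpotent endomorphisms. In each degree, the cohomology groups of the two sides have the same semisimplification as $G(E)\times W_{E_\bu}$-representations.

\smallskip

\item If the $m$-th power of a regular nilpotent element of $\Lie S_\varphi$ kills $V_i$, then $x_i^m=0$. In particular, $x_i=0$ if $S_\varphi^\circ$ is a torus. If $\varphi$ is generic, then $N_i=0$.

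\smallskip

\item If $\varphi$ is strongly semisimple, then \eqref{formula} holds in the derived category of $G(E)\times W_{E_\bu}$-representations.
\end{enumerate}
\end{theo}

The $C_\delta$ are defined in \eqref{Cdelta}. Our second result is a converse to part (3).

\begin{theo}\label{converse}
Let $\sigma$ be an irreducible supercuspidal representation of a Levi subgroup $M\subseteq G$. Let $\varphi$ be the Fargues--Scholze parameter of the irreducible representations $\rho$ of $G(E)$ with supercuspidal support $(M,\sigma)$. Assume that $\varphi$ is generic, or that the Fargues--Scholze parameter of $\sigma$ is elliptic for $M$.

If $\varphi$ is not strongly semisimple, then for some such $\rho$ there is a pair $\mu_\bu=(\mu_1,\mu_2)$ for which \eqref{formula} fails with $b=1$, however the $C_\delta$ are chosen. If $\varphi$ is generic, this is so for every such $\rho$.
\end{theo}

When $G$ is quasisplit, every semisimple parameter $\varphi$ comes from an elliptic parameter $\psi$ of a Levi subgroup $M$. A representation with elliptic parameter is supercuspidal \cite[\S X.2]{FS}, so the two theorems give the following.

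\begin{coro}\label{iff}
Let $G$ be quasisplit, and assume that $\psi$ is the Fargues--Scholze parameter of an irreducible representation of $M(E)$. Then \eqref{formula} holds for all $b$, all $\mu_\bu$ and all $\rho$ with parameter $\varphi$ if and only if $\varphi$ is strongly semisimple.
\end{coro}

The local Langlands conjecture predicts that the assumption on $\psi$ always holds. By \cite[Thm.~IX.0.5]{FS} it holds for all $\varphi$ when $G$ is $\GL_n$ or $\SL_n$, and for all quasisplit $G$ when $M$ is a torus.

\medskip

Let us compare this with earlier work. For arbitrary $\varphi$, Koshikawa \cite{Kos} showed that the irreducible Weil group representations in the cohomology occur in $V_\varphi$, and Theorem \ref{main}(1) refines this for $\qlb$-coefficients. Zou \cite{Zou} proved the categorical conjecture of \cite{FS} for $\GL_n$ on the strongly semisimple locus, where for this group every parameter is generous. Hansen's conjectures at generic parameters \cite[\S 2]{Han} were recently established by Castro \cite{Cas}, conditionally on parts of the categorical conjecture; see \cite{HM} for the status of the latter. (In \cite{Han,Cas}, ``generous'' means what we call strongly semisimple.) We do not use any part of the categorical conjecture. The first examples in which monodromy appears in the derived category are due to Dat \cite{Dat}, for the Drinfeld and Lubin--Tate towers.

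\medskip

Like \cite{HJ}, we localize the spectral action, but we complete along the fibre over $\varphi$ instead of restricting to it. The completion retracts onto $[\ast/S_\varphi]$ (\S\ref{sec: action}), and Theorem \ref{main}(1) follows quickly. The real problem is to show that the nilpotent functions on the fibre kill $\rho$. In \S\ref{sec: Eis} we use geometric Eisenstein series to prove that representations of $\pi_0(S_\varphi)$ preserve Newton points, and act exactly up to a shift of each block. The problem then reduces to Nakayama's lemma, and we finish the proof of Theorem \ref{main} in \S\ref{sec: formula}. Theorem \ref{converse} is proved in \S\ref{sec: converse}. There we show, using the Chern class of the determinant line bundle, that \eqref{formula} forces $\rho$ to have a nonzero $\Ext$ group in degree $\dim S_\varphi$.

\section{Spectral action near a parameter}\label{sec: action}

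Our notation mostly follows \cite[\S 2]{HJ}. The coefficient field is $\Lambda=\qlb$, with a fixed square root of $p$. We write $\LG=\wh G\rtimes Q$, with $Q$ a finite quotient of $W_E$, and $\hg=\Lie\wh G$. The stack of $L$-parameters is $\X$, its coarse moduli space is $X$, and $i^b:\Bun_G^b\to\Bun_G$ is the stratum of $b$. Equalities of morphisms are meant in homotopy categories.

\begin{conv}\label{sheaves}
We need excision and $!$-pushforwards. As in \cite{HHS} and \cite[\S 4]{HM}, we therefore use the six-functor formalism $\D(-)$ obtained from the motivic one of \cite{Sch} by base change to $\Lambda$. We take the following facts from these papers and \cite{FS}.
\begin{enumerate}
\item $\D:=\D(\Bun_G)$ is the category $\D_{\mathrm{lis}}(\Bun_G,\Lambda)$ of \cite{FS}, with the same Hecke operators $T_V$.
\item $\Div^1\to\ast$ is proper and cohomologically smooth of dimension one.
\item For $V\in\Rep((\LG)^I)$, the Satake sheaf $\mc S_V$ on the local Hecke stack is universally locally acyclic over $\Div^I=(\Div^1)^I$. The functor $V\mapsto\mc S_V$ is fully faithful, and compatible with fusion and constant terms.
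\item The objects of $\D$ with an action of $I$ copies of the Weil--Deligne group form a full subcategory of $\D(\Bun_G\times\Div^I)$, which contains all $T_VA$.
\end{enumerate}
We identify a Weil--Deligne action $(r,N)$ with the continuous action $\Fr^n\gamma\mapsto r(\Fr^n\gamma)\exp(t_\ell(\gamma)N)$, and we do the same for $L$-parameters \cite[Prop.~VIII.2.5]{FS}.
\end{conv}

We write $\mc P\ast A$ for the spectral action of $\mc P\in\QCoh(\X)$ on $A\in\D$ \cite[Thm.~X.0.1]{FS}. Thus $T_VA=\mc V\ast A$, where $\mc V$ is the vector bundle attached to $V$, with its tautological Weil group action.

Fix a semisimple parameter $\varphi$. Put $S=S_\varphi$, $\fs=\Lie S$, $R=\pi_0(S)$ and
\[
\fv=\{N\in\hg \mid \Ad(\varphi(w))N=|w|N\text{ for all }w\in W_E\}.
\]
The group $S$ is reductive. Let $\m\subseteq\oo(X)$ be the ideal of $\varphi$, and let $\wh\X$ be the $\m$-adic completion of $\X$. The next lemma thickens the description of the reduced fibre in \cite[Prop.~1.3.1]{Han}.

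\begin{lemm}\label{local model}
Let $\wh Z$ be the completion of $\{(x,N)\in\fs\times\fv\mid[x,N]=0\}$ along the locus where $x$ is nilpotent. Put $r_x(\Fr^n\gamma)=\exp(nx)\varphi(\Fr^n\gamma)$. Then $(x,N)\mapsto(r_x,N)$ induces an isomorphism $[\wh Z/S]\cong\wh\X$.
\end{lemm}

\begin{proof}
Let $H\subseteq\wh G$ be the centralizer of the finite group $\varphi(I_E)$. Let $\vartheta$ be the semisimple automorphism $\Ad\varphi(\Fr)$ of $H$, so that $S=H^\vartheta$. The locus in $\X$ where $r|_{I_E}$ is conjugate to $\varphi|_{I_E}$ is open and closed. Writing $r(\Fr)=h\varphi(\Fr)$ identifies it with
\[
[\{(h,N)\in H\times\Lie H\mid\Ad(h)\vartheta(N)=|\Fr|N\}/H],
\]
where $H$ acts on $h$ by $\vartheta$-twisted conjugation. The orbit of $h=1$ is closed, its stabilizer is $S$, and $\Lie H=\fs\oplus(1-\vartheta)\Lie H$. By Luna's fundamental lemma \cite{Luna}, the map $[S/S]\to[H/H]$ becomes an isomorphism after completing both sides along the fibres through $1$ of the maps to their GIT quotients. For $S$ this fibre is the unipotent variety, so on the completion we may write $h=\exp(x)$. There $\Ad(h)\vartheta-|\Fr|$ is invertible on every eigenspace of $\vartheta$ other than $\fv$. The equation for $N$ therefore says that $N\in\fv$ and $[x,N]=0$.
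\end{proof}

\begin{coro}\label{criteria}
The parameter $\varphi$ is generic if and only if $\fv=0$. It is strongly semisimple if and only if $\fv=0$ and $S^\circ$ is a torus. It is generous if and only if, in addition, $S$ acts trivially on $\fs$.
\end{coro}

\begin{proof}
The first two statements are immediate. In the strongly semisimple case the fibre is cut out of $\fs$ by the $S$-invariants of positive degree. These generate the maximal ideal exactly when all linear forms are invariant.
\end{proof}

By the lemma, each $\delta\in\Rep(S)$ defines a vector bundle on $\wh\X$, which we still call $\delta$. The restriction of $\mc V$ to $\wh\X$ is $V|_S$. The coordinates give maps $x:\fs^\ast\to\oo$ and $N:\fv^\ast\to\oo$, and we write $K_x$ and $K_N$ for their Koszul complexes.

Let $\D_\varphi\subseteq\D$ consist of the objects $A$ with $A[f^{-1}]=0$ for all $f\in\m$; this is the completed category also used in \cite{Zou}. Since $\QCoh(\wh\X)$ is equivalent to the category of complexes on $\X$ supported over $\varphi$ \cite[\S 7.1]{GR}, the spectral action on $\D_\varphi$ factors through $\QCoh(\wh\X)$. In particular $\Rep(S)$ acts on $\D_\varphi$, and $\delta^\ast\ast-$ is both left and right adjoint to $\delta\ast-$. Every $\delta$ is a summand of some $V|_S$, so $\delta\ast-$ preserves compact objects.

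If $\rho$ is an irreducible representation of $G_b(E)$, then $\oo(X)$ acts on $i^b_!\rho$ and $i^b_\ast\rho$ by the same character. To say that $\rho$ has parameter $\varphi$ means that $\m$ kills these objects. For $Y\subseteq B(G)$, let $\D_{\varphi,Y}\subseteq\D_\varphi$ consist of the objects whose stalks vanish outside $Y$.

\begin{lemm}\label{generation}
The category $\D_\varphi$ is preserved by restriction to a locally closed union of strata followed by extension by zero. The stalks of its compact objects have cohomology of finite length. As a localizing subcategory, $\D_{\varphi,Y}$ is generated by the $i^b_!\rho$ with $b\in Y$ and $\rho$ irreducible with parameter $\varphi$.
\end{lemm}

\begin{proof}
For an open immersion $j$, the functor $j_!j^\ast$ commutes with colimits. It commutes with the action of $\oo(X)$ by naturality of this action with respect to the counit. Together with excision this gives the first claim, and reduces the others to a single stratum.

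Fargues--Scholze parameters are compatible with twisting and parabolic induction \cite[Thms.~IX.0.5, IX.7.2]{FS}. Hence each Bernstein component of $G_b(E)$ contains only finitely many supercuspidal supports with parameter $\varphi$, and a finitely generated representation killed by a power of $\m$ has finite length. This proves the second claim. The $\m$-power torsion objects of $\D(G_b(E))$ are generated by the Koszul complexes, on a finite set of generators of $\m$, of compact objects. So the third claim follows from the second.
\end{proof}

\section{Eisenstein series and the component group}\label{sec: Eis}

In this section we study the action of $\Rep(R)\subseteq\Rep(S)$ on $\D_\varphi$, for arbitrary $\varphi$. We use the Eisenstein functors of \cite{HHS}, in a form that does not require $G$ to be quasisplit.

For $b\in B(G)$, let $\mathbf G$ be the automorphism group scheme of the bundle $\mc E_b$ on the Fargues--Fontaine curve, so that $\Bun_{\mathbf G}=\Bun_G$. Its part of nonnegative slope is a parabolic subgroup with Levi factor $G_b$ \cite[\S III.5]{FS}. Let $P\subseteq G_b$ be a parabolic subgroup with Levi factor $M$, and let $\bP\subseteq\mathbf G$ be its preimage. We get maps
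\[
\Bun_M\xleftarrow{\ \mf q\ }\Bun_{\bP}\xrightarrow{\ \mf p\ }\Bun_G .
\]
Let $\chi_{\bP}:M\to\mathbb G_m$ be the determinant of the action on the Lie algebra of the unipotent radical of $\bP$. Let $\mc L$ be the rank one local system on $\Bun_M$ defined by $|\chi_{\bP}|^{1/2}$, and put
\[
\Eis(B)=\mf p_!\mf q^\ast(B\otimes\mc L).
\]
Bundles of nonnegative slopes have no $H^1$ locally in the v-topology. Hence $\mf q^{-1}(\Bun_M^1)$ is a fibration over $\Bun_G^b$ with fibre $G_b(E)/P(E)$, and
\[
\Eis(i^1_!\tau)=i^b_!\Ind_P(\tau).
\]
Here $\Ind_P$ denotes normalized induction followed by a twist by a character of $G_b(E)$. This character does not depend on $P$, and is trivial when $b$ is basic. Twisting by $c\in H^1(E,M)\subseteq B(M)$ gives more generally
\begin{equation}\label{Eis of strata}
\Eis(i^c_!\tau)=i^{b_c}_!\Ind_{P_c}(\tau),
\end{equation}
where the twist $b_c$ of $b$ has the same Newton point as $b$.

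Up to conjugacy, the standard embedding $\LM\to\LG$ does not depend on the choice of $P$ with Levi factor $M$. We regard $\chi_\bP$ as a central cocharacter of $\LM$, and write $V_n$ for its weight $n$ space in a representation $V$. The following proposition is in essence known; see \cite{BG} in the classical setting, and \cite{Ham} and the proof of \cite[Thm.~IX.7.2]{FS} in ours. We give the argument because we need its functoriality.

\begin{prop}\label{filtration}
For $V\in\Rep((\LG)^I)$, the object $T_V\Eis(B)$ has a finite $W_E^I$-equivariant filtration with
\[
\gr_nT_V\Eis(B)\cong\Eis(T_{V_n}B)[d_n],
\]
where $d_n$ depends only on $n$, and $d_0=0$. The filtration and these isomorphisms are compatible with fusion. On underlying objects they are natural for $\wh G^I$-equivariant maps.
\end{prop}

\begin{proof}
Consider the stack of modifications $\mc E\dashrightarrow\mc E'$ of $G$-bundles with a $\bP$-reduction of $\mc E$. By base change, $T_V\Eis(B)$ is the $!$-pushforward of $\mf q^\ast(B\otimes\mc L)\otimes\mc S_V$ from this stack to $\Bun_G\times\Div^I$. By \cite[\S VI.3]{FS}, the stack is stratified by the stacks $\Hck_\bP^n$ of modifications of $\bP$-bundles of total degree $n$ with respect to $\chi_\bP$. The closure relations are monotone in $n$, and only finitely many strata meet the support of $\mc S_V$. Excision gives the filtration.

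To compute $\gr_n$, push forward first along the map
\[
\Hck^n_\bP\to\Hck^n_M\times_{\Bun_M}\Bun_\bP
\]
which remembers the modification of $M$-bundles and the $\bP$-bundle $\mc E'$. Locally on $\Bun_\bP$ this is the map from the affine Grassmannian of $\bP$ to that of $M$. The sheaf $B\otimes\mc L$ is pulled back from the target, and $\mc S_V$ pushes forward to its constant term. Up to a shift by $\pm n$, the constant term is the Satake sheaf of $V_n$, viewed as a representation of $\LM$ through the twisted embedding of \cite[\S IX.7.1]{FS}. Here we use that $(\mathbf G,\bP,M)$ is an inner twist of a standard triple in the quasisplit form of $G$, and that inner twisting does not affect Satake sheaves or their constant terms.

Pushing forward to $\Bun_\bP\times\Div^I$ now gives the pullback of the corresponding Hecke operator for $M$ applied to $B\otimes\mc L$. Moving $\mc L$ past this operator replaces the twisted embedding by the standard one (compare \cite{HI}). Applying $\mf p_!$ gives the formula. Every step is functorial in $\mc S_V$ and commutes with base change on $\Div^I$, and constant terms are compatible with fusion \cite[\S VI.9]{FS}.
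\end{proof}

Let $\psi$ be a semisimple parameter of $M$ whose composite with $\LM\to\LG$ is $\varphi$, and let $\m_\psi$ be its ideal. The map between the completions at $\psi$ and $\varphi$ is, in the coordinates of Lemma \ref{local model}, induced by the evident inclusions. We let $\Perf(\wh\X)$ act on $\D(\Bun_M)_\psi$ by pullback. The cocharacter $\chi_\bP$ takes values in $S_\psi^\circ\subseteq S^\circ$.

\begin{lemm}\label{Eis linear}
Let $B\in\D(\Bun_M)$ be killed by $\m_\psi$, and let $\delta\in\Rep(S)$.
\begin{enumerate}
\item $\Eis(B)$ is killed by $\m$.
\item $\delta\ast\Eis(B)$ has a finite filtration with graded pieces $\Eis(\delta_n\ast B)[d_n]$. In particular, $\delta\ast\Eis(B)\cong\Eis(\delta\ast B)$ if $\delta\in\Rep(R)$.
\item Let $\delta\in\Rep(R)$, and let $g:\delta\to\oo$ be a map of vector bundles on $\wh\X$. If $g\ast B=0$, then $g\ast\Eis(B)=0$.
\end{enumerate}
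\end{lemm}

\begin{proof}
Let $V,V'\in\Rep(\LG)$, and let $f:\mc V\to\mc V'$ be a map of vector bundles on a quasicompact open and closed substack of $\X$. Evaluation at suitable $\gamma_1,\dots,\gamma_k\in W_E$ embeds this substack as a closed substack of $[(\LG)^k/\wh G]$. Functions on $(\LG)^k$ are matrix coefficients, and taking $\wh G$-invariants is exact. So $f$ is a composite
\[
V\xrightarrow{\ \mathrm{coev}\ }V\otimes U\otimes U^\ast\xrightarrow{\ 1\otimes(\gamma_1,\dots,\gamma_k)\otimes1\ }V\otimes U\otimes U^\ast\xrightarrow{\ \beta\ }V'
\]
with $U\in\Rep((\LG)^k)$ and $\beta$ a $\wh G$-equivariant map. This expression defines a map on all of $\X$, and we call such maps \emph{elementary}. Proposition \ref{filtration} applies to each of the three arrows. Thus, for elementary $f$, the map $f\ast\Eis(B)$ lifts to a filtered map whose graded pieces are obtained by applying $\Eis$ to $f\ast B$.

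Taking $V=V'=\Lambda$, we see that the excursion operators act on $\Eis(B)$ through evaluation at $\varphi$. This is (1).

Now let $f:\mc V\to\mc V'$ be defined only on $\wh\X$. Modulo $\m$ it agrees with an elementary map, and the two maps act in the same way on $B$ and on $\Eis(B)$. So $f\ast\Eis(B)$ again has a filtered lift as above. For (2), write $\delta$ as the image of an idempotent $e\in\End_S(V)$. Let $\tilde e$ be a filtered lift of $e\ast\Eis(B)$. The colimit of the filtered object $T_V\Eis(B)$ along $\tilde e$ is the required filtration.

For (3), let $\tilde g$ be a filtered lift of $ge\ast\Eis(B)$. Its target is concentrated in filtration degree $0$, and $\gr_0\tilde g=0$. Hence $\tilde g$ vanishes on the step of the filtration whose last graded piece is $\gr_0$. As $\gr_n\tilde e=0$ for $n\neq0$, a power of $\tilde e$ factors through this step. Since $e$ is idempotent, $ge\ast\Eis(B)=0$.
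\end{proof}

By a \emph{Newton class} we mean the set of all elements of $B(G)$ with a given Newton point. It is finite, and its elements lie on distinct components of $\Bun_G$.

\begin{prop}\label{Newton}
If $Y\subseteq B(G)$ is a union of Newton classes, then $\Rep(R)$ preserves $\D_{\varphi,Y}$. Moreover, let $\tau$ be an irreducible representation of $M(E)$ with parameter $\psi$, and let $\delta\in\Rep(R)$. Then
\begin{equation}\label{induced}
\delta\ast i^1_!\tau\cong\bigoplus_{c\in H^1(E,M)}i^c_!\tau_c
\quad\text{and}\quad
\delta\ast i^b_!\Ind_P(\tau)\cong\bigoplus_{c}i^{b_c}_!\Ind_{P_c}(\tau_c)
\end{equation}
for certain complexes $\tau_c$, which do not depend on $P$.
\end{prop}

\begin{proof}
The restriction of $\delta$ to $S_\psi$ is trivial on the torus $Z(\wh M)^{Q,\circ}$, so it is a summand of a representation of $\wh M/Z(\wh M)^{Q,\circ}$. Therefore $\delta\ast i^1_!\tau$ is supported on the components of $\Bun_M$ whose Kottwitz invariant is torsion.

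Suppose first that $b$ is not basic and $P=G_b$. For a $\bP$-bundle lying over one of these components, the subbundle of the adjoint bundle given by the unipotent radical has the same degree as for $\mc E_b$. This degree is positive, so the induced $G$-bundle is unstable. By Lemma \ref{Eis linear}(2), $\delta\ast i^b_!\rho$ thus vanishes on the semistable locus for every irreducible $\rho$ with parameter $\varphi$. By Lemma \ref{generation}, $\Rep(R)$ preserves the objects of $\D_\varphi$ that vanish on the semistable locus. By adjunction it preserves their left orthogonal in $\D_\varphi$, which consists of the extensions by zero from the semistable locus.

This holds for all groups and parameters, so we may apply it to $(M,\psi)$ for general $b$ and $P$. Hence $\delta\ast i^1_!\tau$ is supported on basic elements with torsion Kottwitz invariant, that is, on $H^1(E,M)$. This is the first isomorphism in \eqref{induced}. The second follows from Lemma \ref{Eis linear}(2) and \eqref{Eis of strata}. The case $P=G_b$ and Lemma \ref{generation} now give the first assertion.
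\end{proof}

Fix a Newton class $\Sigma$, and let $i$ be the inclusion of the union of its strata. Let $\mc F\subseteq\prod_{b\in\Sigma}\D(G_b(E))$ consist of the bounded complexes whose cohomology has finite length and has only constituents with parameter $\varphi$. Then $i_!\mc F$ is the category of compact objects of $\D$ lying in $\D_{\varphi,\Sigma}$. Let $\mc R\subseteq\Perf(\wh\X)$ be the thick subcategory generated by $\Rep(R)$.

\begin{coro}\label{linear}
The monoidal category $\mc R$ acts on $\mc F$ in such a way that $i_!$ and $i_\ast$ are both $\mc R$-linear.
\end{coro}

\begin{proof}
By Proposition \ref{Newton}, $\mc R$ preserves $i_!\mc F$ and the kernel $\mc K$ of $i^\ast$ in $\D_\varphi$. By adjunction it preserves the right orthogonal of $\mc K$. For $C\in\mc F$, the map $i_!C\to i_\ast C$ has cone in $\mc K$ and target right orthogonal to $\mc K$. These two properties characterize it, and they persist after applying an object of $\mc R$.
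\end{proof}

The category $\mc F$ is a direct sum of blocks $\mc F_{\mf c}$, where $\mf c$ consists of an element $b\in\Sigma$ and a supercuspidal support for $G_b(E)$.

\begin{prop}\label{exact}
After shifting the standard t-structure on each block by a suitable integer, $\delta\ast-$ is t-exact on $\mc F$ for all $\delta\in\Rep(R)$.
\end{prop}

\begin{proof}
Call a representation \emph{standard} if it has the form $\Ind_P(\sigma)$ with $\sigma$ irreducible supercuspidal. In a given block we may fix $(M,\sigma)$ and vary only $P$. A block has finitely many irreducible representations, and each is a quotient of a standard one.

We first show that $\delta\ast\sigma$ has supercuspidal cohomology when $\sigma$ is an irreducible supercuspidal representation of $G(E)$. Let $\Pi$ be standard and induced from a proper parabolic subgroup. By \eqref{induced}, $\delta^\ast\ast\Pi$ is a sum of properly induced complexes. Hence
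\[
\RHom(\Pi,\delta\ast\sigma)=\RHom(\delta^\ast\ast\Pi,\sigma)=0.
\]
If $\delta\ast\sigma$ had a nonzero component in a non-supercuspidal block, its lowest cohomology would receive a nonzero map from such a $\Pi$. This proves the claim. Applied to $M$, it shows that the $\tau_c$ in \eqref{induced} have supercuspidal cohomology if $\tau$ is supercuspidal.

Let $F$ be the action of the regular representation of $R$. It suffices to make $F$ t-exact. This functor is self-adjoint, contains the identity as a summand, and satisfies $F^2\cong F^{\oplus|R|}$. Let $F_{\mf c'\mf c}:\mc F_{\mf c}\to\mc F_{\mf c'}$ be its components. For standard $\Pi$ in $\mf c$, let $t(\mf c',\mf c)\in\Z\cup\{-\infty\}$ be the top degree in which $F_{\mf c'\mf c}\Pi$ has cohomology. By \eqref{induced} and the previous paragraph, this number does not depend on $\Pi$, and the top cohomology has a standard quotient.

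Let $t'$ be the largest degree in which $F_{\mf c'\mf c}$ of an irreducible representation has cohomology. Then $H^{t'}F_{\mf c'\mf c}$ is right exact, so it is nonzero on a standard representation. Hence $t'=t(\mf c',\mf c)$, and $F_{\mf c'\mf c}$ has amplitude $\leq t(\mf c',\mf c)$. Now $F_{\mf c''\mf c'}F_{\mf c'\mf c}\Pi$ is a summand of $F_{\mf c''\mf c}\Pi^{\oplus|R|}$. Computing its top cohomology, using right exactness and the standard quotient above, gives
\begin{equation}\label{superadditive}
t(\mf c'',\mf c')+t(\mf c',\mf c)\leq t(\mf c'',\mf c).
\end{equation}
Since $F$ contains the identity, it follows that $t(\mf c,\mf c)=0$.

Suppose that $F_{\mf c'\mf c}\neq0$. Its left adjoint $F_{\mf c\mf c'}$ is nonzero and has amplitude $\leq t(\mf c,\mf c')$. So $F_{\mf c'\mf c}$ has amplitude $\geq-t(\mf c,\mf c')$, and $-t(\mf c,\mf c')\geq t(\mf c',\mf c)$ by \eqref{superadditive}. Thus $F_{\mf c'\mf c}[t(\mf c',\mf c)]$ is t-exact and $t(\mf c,\mf c')=-t(\mf c',\mf c)$. It follows that $F_{\mf c'\mf c}\neq0$ defines an equivalence relation on blocks, and that \eqref{superadditive} is an equality within each class. We can therefore write $t(\mf c',\mf c)=m(\mf c')-m(\mf c)$ within each class. Place the heart of $\mc F_{\mf c}$ in degree $m(\mf c)$.
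\end{proof}

Let $\mf a\subseteq\oo(\fs)^{S^\circ}$ be a finite-dimensional $R$-stable space of polynomials without constant term which generate this algebra. It defines a map $g:\mf a\to\oo$ in $\mc R$.

\begin{coro}\label{Nakayama}
Let $\rho$ be an irreducible representation of $G_b(E)$ with parameter $\varphi$. Then $g$ acts by zero on $i^b_!\rho$ and $i^b_\ast\rho$. In particular, $x:\fs^\ast\to\oo$ acts by zero on them if $S^\circ$ is a torus.
\end{coro}

\begin{proof}
By Corollary \ref{linear} we may work in $\mc F$. We use the t-structure of Proposition \ref{exact}, normalized so that $\rho$ lies in the heart. If $g\ast\rho:\mf a\ast\rho\to\rho$ is nonzero, it is surjective. By exactness, $g^{\otimes k}\ast\rho$ is then surjective for all $k$. However, $\oo(\fs)^{S^\circ}$ is a finite graded module over $\oo(\fs)^S$. So for large $k$ the map $g^{\otimes k}$ lies in $\m\cdot\Hom(\mf a^{\otimes k},\oo)$, and it acts on $\rho$ by zero. This is a contradiction. When $S^\circ$ is a torus we may take $\mf a=\fs^\ast$.
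\end{proof}

\section{Cohomology of moduli spaces of local shtukas}\label{sec: formula}

We can now prove Theorem \ref{main}. Let $\rho$ have parameter $\varphi$, and put $A=i^b_\ast\rho\in\D_\varphi$. As recalled in \cite[\S 3]{HJ}, there is a $W_{E_\bu}$-equivariant isomorphism
\begin{equation}\label{Hecke}
R\Gamma(G,b,\mu_\bu)[\rho]\cong i^{1\ast}T_VA,
\end{equation}
and this complex is bounded with finite length cohomology. Define
\begin{equation}\label{Cdelta}
C_\delta=i^{1\ast}(\delta\ast A).
\end{equation}
For irreducible $\delta$ this is a summand of \eqref{Hecke} for some $\mu_\bu$, so it has the same finiteness properties. Write $V_\delta=\Hom_S(\delta,V_\varphi)$.

\begin{proof}[Proof of Theorem \ref{main}]
(1) On $\wh\X$ we have $\mc V=\bigoplus_\delta\delta\otimes V_\delta$. Acting on $A$ gives
\begin{equation}\label{underlying}
T_VA\cong\bigoplus_\delta(\delta\ast A)\otimes V_\delta ,
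\end{equation}
and applying $i^{1\ast}$ gives \eqref{formula} without the Weil group action. Let $x_i$ and $N_i$ be the endomorphisms of $\mc V$ given by the action of $x$ and $N$ on $V_i$. They commute, and Lemma \ref{local model} gives the stated formula for the action of $w$.

The operator $N_i$ is nilpotent, since it multiplies the eigenvalues of a power of Frobenius by a nontrivial power of $|\Fr|$. The nonleading coefficients of the characteristic polynomial of $x_i$ lie in $\m\oo(\wh\X)$, so they kill $A$. By Cayley--Hamilton, $x_i$ is nilpotent on $T_VA$. Now filter each cohomology group by the powers of the ideal generated by the $x_i$ and $N_i$. This filtration is finite, it is stable under $G(E)$ and both Weil group actions, and the two actions agree on its graded pieces.

\smallskip

(2) If $\varphi$ is generic then $\fv=0$, so $N_i=0$. For $m$ as in the statement, the matrix entries of $x^m$ on $V_i$ vanish on the nilpotent cone of $\fs$. By Kostant's theorem \cite{Kst}, they lie in the ideal generated by $\mf a$. As $S$ is reductive, $x_i^m$ then factors through $g\otimes1:\mf a\otimes\mc V\to\mc V$. Now apply Corollary \ref{Nakayama}.

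\smallskip

(3) By Corollary \ref{criteria}, $\fv=0$ and $S^\circ$ is a torus. So $K_x$ lies in $\mc R$, and it resolves the structure sheaf of the closed substack $[\ast/S]\subseteq\wh\X$. The universal parameter restricts to $\varphi$ on this substack. Hence the isomorphism
\[
\mc V\otimes K_x\cong\bigoplus_\delta(\delta\otimes K_x)\boxtimes V_\delta
\]
is one of $W_{E_\bu}$-equivariant objects.

Normalize the t-structure of Proposition \ref{exact} so that $\rho$ lies in the heart. Then $K_x\ast\rho$ lies in degrees $\leq0$, and its $H^0$ is the cokernel of $x\ast\rho$. By Corollary \ref{Nakayama} this cokernel is $\rho$. Truncating and applying $i_\ast$, we obtain a retraction $r:K_x\ast A\to A$ of the unit $A\to K_x\ast A$. Consider the composite
\[
T_VA\longrightarrow T_V(K_x\ast A)\cong\bigoplus_\delta(\delta\ast K_x\ast A)\boxtimes V_\delta\xrightarrow{\ r\ }\bigoplus_\delta(\delta\ast A)\boxtimes V_\delta .
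\]
Each arrow is a morphism of $W_{E_\bu}$-equivariant objects. On underlying objects the composite is \eqref{underlying}, so it is an isomorphism. It remains to apply $i^{1\ast}$.
\end{proof}

\begin{rema}
By part (1), the identity
\[
\sum_n(-1)^nH^n(R\Gamma(G,b,\mu_\bu)[\rho])=\sum_{\delta}[C_\delta]\boxtimes\Hom_{S_\varphi}(\delta,V_\varphi)
\]
holds in the Grothendieck group of $G(E)\times W_{E_\bu}$-representations, for all $b$ and $\rho$. It has the shape of the Kottwitz conjecture \cite[Conj.~1.1]{HJ}. We do not identify the classes $[C_\delta]$ here.
\end{rema}

\section{The converse}\label{sec: converse}

To prove Theorem \ref{converse} we must show that $x$ and $N$ cannot act too trivially. This requires information beyond the spectral action, and we get it from a morphism of degree two between Satake sheaves. The Chern class that we use is familiar from the derived Satake equivalence \cite{BF}. For a curve over a field, commutation relations like the one below are studied in \cite{LW,Wan,Liu}, and the idea that the derived Satake category lets the Hochschild cochains of the stack of local systems act on automorphic sheaves appears in work of Beraldo \cite{Ber}.

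\subsection{A commutation relation}

Let $D_1$ and $D_2$ be the universal divisors over $\Div^2$, and let $\Delta:\Div^1\to\Div^2$ be the diagonal. The Tate twist $(1)$ is formed with the roots of unity on $D_1$. A line bundle on $D_1$ has a Chern class in $H^2(-,\Lambda(1))$, and a trivialization on an open subset refines it to a class with supports.

The bundle $\oo(D_2)|_{D_1}$ is trivialized away from $\Delta$, so it gives a map $[\Delta]:\Lambda\to\Delta^!\Lambda(1)[2]$. The target is a local system of rank one by Convention \ref{sheaves}(2). For fixed $D_2$ the class maps to $c_1(\oo(1))$, the fundamental class of the Fargues--Fontaine curve \cite{Far}. Hence $[\Delta]$ is an isomorphism, and we use it to identify the dualizing complex of $\Div^1$ with $\Lambda(1)[2]$.

For sheaves $\mc A,\mc B$ on a stack over $\Div^2$ and a map $f:\Delta^\ast\mc A\to\Delta^\ast\mc B$, define
\[
\Delta_!f:\ \mc A\to\Delta_\ast\Delta^\ast\mc A\xrightarrow{\ f\ }\mc B\otimes\Delta_\ast\Lambda\xrightarrow{[\Delta]}\mc B(1)[2].
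\]
This operation commutes with pullback, tensor product and $!$-pushforward over $\Div^2$, and with composition by maps defined over $\Div^2$. If $\mc A$ and $\mc B$ are constant along the first factor $\Div^1$, the integral of $\Delta_!f$ over that factor is $f$.

Let $c:\mc S_U\to\mc S_{U'}(1)[2]$ be a map on the local Hecke stack over $\Div^1$, and let $W\in\Rep(\LG)$. The sheaf $\mc S_{U\boxtimes W}$ is the convolution of $\mc S_U$ at $D_1$ with $\mc S_W$ at $D_2$, taken in either order. The two orders give two maps
\[
c\star1,\ 1\star c:\ \mc S_{U\boxtimes W}\to\mc S_{U'\boxtimes W}(1)[2].
\]

\begin{prop}\label{commutator}
There is a map $\xi:\mc S_{\hg}\to\mc S_\Lambda(1)[2]$ such that
\[
\xi\star1-1\star\xi=\Delta_!(\act)
\]
for all $W\in\Rep(\LG)$, where $\act:\hg\otimes W\to W$ is the action map.
\end{prop}

\begin{proof}
Let $c$ be any map as above. Away from $\Delta$ the Hecke stack is a product, and both $c\star1$ and $1\star c$ are canonically identified with $c\boxtimes1$. (The signs in the commutativity constraint do not matter, since $c$ respects connected components.) So the difference lifts canonically to a class with support on $\Delta$. By local acyclicity, $[\Delta]$ identifies $\Delta^!\mc S_{U'\boxtimes W}(1)[2]$ with $\mc S_{U'\otimes W}$. Thus
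\[
c\star1-1\star c=\Delta_!\Omega_c(W)
\]
for a canonical $\LG$-equivariant map $\Omega_c(W):U\otimes W\to U'\otimes W$, which is natural in $W$.

Next take three legs, carrying $U$, $W$ and $W'$. Let $c_{(k)}$ be the map on $\mc S_{U\boxtimes W\boxtimes W'}$ obtained by putting $U$ in the $k$-th place of the convolution. As classes with support, $c_{(1)}-c_{(2)}$ is given by $\Omega_c(W)$ on $\{D_1=D_2\}$, and $c_{(2)}-c_{(3)}$ is given by $\Omega_c(W')$ on $\{D_1=D_3\}$. Adding these and restricting to $\{D_2=D_3\}$, we find that
\[
\Omega_c(W\otimes W')=\Omega_c(W)\otimes1_{W'}+\Omega_c(W')\otimes1_W .
\]
By Tannakian duality, each matrix coefficient of $\Omega_c$ with respect to $U$ and $U'$ is the action of an element of $\hg$. We may therefore regard $\Omega_c$ as an equivariant map $U'^\ast\otimes U\to\hg$. This construction is compatible with composing $c$ with maps of representations, and with convolving $c$ with a Satake sheaf at $D_1$.

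It is now enough to find $c$ with $U'=U$ and $\Omega_c$ surjective. Indeed, choose an equivariant section $\hg\to U^\ast\otimes U$ of $\Omega_c$. Then the composite
\[
\xi:\ \mc S_{\hg}\to\mc S_{U^\ast}\star\mc S_U\xrightarrow{\ c\ }\mc S_{U^\ast}\star\mc S_U(1)[2]\xrightarrow{\ \mathrm{ev}\ }\mc S_\Lambda(1)[2]
\]
has $\Omega_\xi=\id$.

Fix a faithful representation of $G$. A point of the local Hecke stack then gives two $B_{\mathrm{dR}}^+$-lattices in one $B_{\mathrm{dR}}$-module, and their relative determinant is a line bundle on $D_1$.\footnote{In mixed characteristic $B^+_{\mathrm{dR}}$ is not an algebra over $O=\oo(D_1)$, and we define the determinant through $K$-theory, following the method of \cite{BS}. By v-descent we may work over a product of points. Then $O$ is a localization of a product of valuation rings, so it is coherent and its finitely presented modules are perfect. By d\'evissage, pushforward identifies the connective $K$-theory of $O$ with that of the perfect $B^+_{\mathrm{dR}}$-complexes supported on $\operatorname{Spec}O$, compatibly with base change. Compose the inverse with the usual determinant.} Let $c$ be multiplication by its Chern class on $\mc S_U$. To compute $\Omega_c$ we may pass to a finite extension of $E$ which splits $G$. Let $(\ ,\ )$ be the trace form of our faithful representation on the cocharacters of a maximal torus. It is positive definite.

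Let $V_\lambda\subseteq U$ and $V_\mu\subseteq W$ be irreducible $\wh G$-summands, with highest weight vectors $v_\lambda$ and $v_\mu$. Pull back along the section of the Hecke stack over $\Div^2$ given by the modification $\mc E_1\dashrightarrow\mc E_1(\lambda D_1+\mu D_2)$ of the trivial bundle. Over this section, each of the two convolution spaces bounded by $(\lambda,\mu)$ has a single point. So $\mc S_{V_\lambda\boxtimes V_\mu}$ pulls back to a sheaf of rank one, on which our two maps are the Chern classes of the determinants of
\[
\mc E_1\dashrightarrow\mc E_1(\lambda D_1)\qquad\text{and}\qquad\mc E_1(\mu D_2)\dashrightarrow\mc E_1(\lambda D_1+\mu D_2).
\]
The ratio of these determinants, with its trivialization away from $\Delta$, is the $(\lambda,\mu)$-th power of $\oo(D_2)|_{D_1}$. Hence, up to a universal sign, $\Omega_c(W)$ multiplies $v_\lambda\otimes v_\mu$ by $(\lambda,\mu)$.

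The element $\Omega_c(v_\lambda^\ast\otimes v_\lambda)\in\hg$ is fixed by the maximal torus $\wh T$. It is therefore the element $\pm(\lambda,-)$ of $\Lie\wh T$. Choose $U$ so that its highest weights span $X^\ast(\wh T)_\Q$. Then the image of $\Omega_c$ is $\wh G$-stable and contains $\Lie\wh T$, so it is all of $\hg$.
\end{proof}

\subsection{Derivations}

We return to a fixed $\varphi$, and let $W$ be a faithful representation of $\LG$. On $\wh\X$ consider the perfect complexes
\begin{align*}
\mc Q_1&=\cone(\exp(x)-1:W\to W),&\mc P_1&=\fs^\ast\otimes K_N,\\
\mc Q_2&=\cone(N:W\to W),&\mc P_2&=\fv^\ast\otimes K_x .
\end{align*}
Let $\theta_j:W\to W\otimes\mc P_j$ be the coaction map $W\to W\otimes\fs^\ast$ (for $j=1$) or $W\to W\otimes\fv^\ast$ (for $j=2$), followed by the unit of the Koszul complex.

Suppose that $B\in\D_\varphi$ satisfies $x\ast B=0$ (for $j=1$) or $N\ast B=0$ (for $j=2$). Then the triangle $W\ast B\to\mc Q_j\ast B\to W\ast B[1]$ splits. A \emph{splitting} for $B$ is a section $s_B$ of the second map together with a retraction $r_B$ of the first, such that $r_Bs_B=0$. It induces a splitting for $\mc P\ast B$ for every $\mc P\in\Perf(\wh\X)$. For a map $e:B\to B'$ between objects with splittings, put
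\[
\partial_j(e)=r_{B'}\circ(\mc Q_j\ast e)\circ s_B:\ W\ast B[1]\to W\ast B' .
\]
Thus $\mc Q_j\ast e$ is a triangular matrix with off-diagonal entry $\partial_j(e)$. Multiplying two such matrices shows that $\partial_j$ obeys the Leibniz rule. With the induced splittings we have $\partial_j(\mc P\ast e)=\mc P\ast\partial_j(e)$, and $\partial_j(f\ast B)=0$ for every map $f$ in $\Perf(\wh\X)$.

\begin{lemm}\label{Atiyah}
For $j=1,2$ there are maps $a_j(B):B\to\mc P_j\ast B[1]$, natural in $B\in\D_\varphi$, such that $\partial_j(a_j(B))=\pm\theta_j\ast B[1]$ whenever $B$ has a splitting.
\end{lemm}

\begin{proof}
On the zero locus of $N$, the Weil--Deligne group acts on $\fs\subseteq\hg$ through its quotient $\Z$. There we take the cocycle with values in $\fs\otimes\fs^\ast$ which sends $\Fr$ to the identity tensor. On the zero locus of $x$, differentiating the family $(\varphi,N)$ with respect to $N$ gives a cocycle with values in $\hg\otimes\fv^\ast$. Its monodromy component is the identity tensor of $\fv$. In both cases we get a class of degree one with coefficients in $\hg\otimes H^0(\mc P_j)$. The Weil--Deligne group has cohomological dimension two, $\mc P_j$ lies in degrees $\leq0$, and coherent sheaves on $\wh\X$ have no higher cohomology. So the class lifts to an equivariant map
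\[
v_j:\oo\to\hg\otimes\mc P_j[1],
\]
where the action on $\mc P_j$ is trivial. Let $\mathrm{pr}:\Bun_G\times\Div^1\to\Bun_G$ be the projection. We define $a_j(B)$ to be the integral over $\Div^1$ of
\[
\mathrm{pr}^\ast B\xrightarrow{\ v_j\ }T_{\hg}(\mc P_j\ast B)[1]\xrightarrow{\ \xi\ }\mathrm{pr}^\ast(\mc P_j\ast B)(1)[3].
\]
This is a natural transformation of exact $\Lambda$-linear functors, so it can also be evaluated on objects with a Weil--Deligne action.

Both $a_j(T_WB)$ and $T_W(a_j(B))$ are integrals over the first leg of maps on $\Bun_G\times\Div^2$. Each of these maps is $v_j$ followed by a map out of $T_{\hg\boxtimes W}(\mc P_j\ast B)[1]$. In one case the latter is induced by $\xi\star1$, and in the other by $1\star\xi$. Proposition \ref{commutator} therefore gives
\begin{equation}\label{Leibniz}
a_j(T_WB)-T_W(a_j(B))=\pm(\act\circ v_j)\ast B,
\end{equation}
as equivariant maps $T_WB\to\mc P_j\ast T_WB[1]$.

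On objects with a Weil--Deligne action define exact functors
\[
L_1=\bigoplus_z\cone(z^{-1}\Fr-1),\qquad L_2=\cone(N),
\]
where $z$ runs over the eigenvalues of $\varphi(\Fr)$ on $W$. By Lemma \ref{local model}, $L_j(T_WB)=\mc Q_j\ast B$. So $L_j$ turns the left side of \eqref{Leibniz} into $a_j(\mc Q_j\ast B)-\mc Q_j\ast a_j(B)$.

The functor $L_j$ sees only the action of the subgroup $\Fr^\Z$ or $\mathbb G_a$. These subgroups have cohomological dimension one, so the restriction of $v_j$ to them is determined by the cocycle that we started with. Hence $\act\circ v_j$ classifies the extension of $W$ by $W\otimes\mc P_j$ on which the operator defining $L_j$ has off-diagonal entry $\theta_j'$, where $\theta_1'=\theta_1\exp(x)$ and $\theta_2'=\theta_2$. Up to sign, $L_j(\act\circ v_j)$ is thus the composite
\[
\mc Q_j\to W[1]\xrightarrow{\ \theta'_j\ }W\otimes\mc P_j[1]\to\mc Q_j\otimes\mc P_j[1].
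\]
Now precompose the resulting identity with $s_B$, and postcompose it with $\mc P_j\ast r_B[1]$. The term $a_j(\mc Q_j\ast B)$ contributes zero, because $a_j$ is natural and $r_Bs_B=0$. The second term gives $\partial_j(a_j(B))$. The right side gives $\theta_j'\ast B[1]$, which equals $\theta_j\ast B[1]$ since $B$ has a splitting.
\end{proof}

For $B,B'\in\D_\varphi$, let $\mc H(B,B')$ be the graded rational representation of $S$ determined by
\[
(\mc H^m(B,B')\otimes\delta)^S=\Hom(B,\delta\ast B'[m]),\qquad\delta\in\Rep(S).
\]
These are the morphism spaces of a graded category, and their $S$-invariants are the usual morphisms. Choose an $S$-equivariant projection $\End(W)\to\fs$. It turns $\partial_1(e)$ into a map $B\to\fs\ast B'[-1]$. Put $n=\dim\fs$ and choose a basis of $\fs$. Taking components, we get odd derivations $\iota_1,\dots,\iota_n$ of degree $-1$ on the spaces $\mc H(B,B')$, for objects with splittings. The resulting map $\mc H\to\fs\otimes\mc H$ is $S$-equivariant.

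\subsection{Necessity of strong semisimplicity}

\begin{setup}\label{setup}
Let $(M,\sigma)$ and $\varphi$ be as in Theorem \ref{converse}, let $\psi$ be the parameter of $\sigma$, and put $Z=Z(\wh M)^{Q,\circ}\subseteq S$. We make three choices.
\begin{itemize}
\item We choose $\nu\in X_\ast(Z)_\Q$ which is central in $S$ and has weight $1$ on $\fv$. If $\varphi$ is generic, we take $\nu=0$. Otherwise $\psi$ is elliptic, so $S_\psi^\circ=Z$ contains $z=\psi(\Fr)^m$ for some $m>0$. This element is central in $S$ and acts on $\fv$ by $|\Fr|^m$. We then take for $\nu$ the image of $z\in X_\ast(Z)\otimes\Lambda^\times$ under a homomorphism $\Lambda^\times\to\Q$ sending $|\Fr|^m$ to $1$.

\smallskip

\item We regard $\nu$ as a rational character of $M$. A Hecke operator on $\Bun_M$ of $\nu$-weight $k$ changes the $\nu$-degree of a bundle by $\varepsilon k$, for a universal sign $\varepsilon$. We choose a parabolic subgroup $P\subseteq G$ with Levi factor $M$ for which $\varepsilon\nu$ is dominant, and write $\overline P$ for its opposite.

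\smallskip

\item We choose an irreducible quotient $\pi:\Ind_P(\sigma)\to\rho$, and put $A=i^1_\ast\rho$.
\end{itemize}
If $\nu=0$ then $P$ is arbitrary, so $\rho$ can be any irreducible representation with supercuspidal support $(M,\sigma)$.
\end{setup}

We call an object of $\Perf(\wh\X)$ \emph{positive} (resp.\ \emph{negative}) if it lies in the thick subcategory generated by the representations of $S$ whose $\nu$-weights are all positive (resp.\ negative).

\begin{lemm}\label{orthogonal}
We have $\RHom(i^1_!\Ind_P(\sigma),\mc P\ast A)=0$ for negative $\mc P$, and $\RHom(i^1_!\Ind_{\overline P}(\sigma),\mc P\ast A)=0$ for positive $\mc P$.
\end{lemm}

\begin{proof}
The two statements are symmetric. By adjunction, the first follows once we show that $i^{1\ast}(\delta\ast\Eis(i^1_!\sigma))=0$ for positive $\delta\in\Rep(S)$. By Lemma \ref{Eis linear}(2), this sheaf is filtered by Eisenstein series of sheaves supported on $M$-bundles of positive $\varepsilon\nu$-degree. As $\varepsilon\nu$ is dominant, $P$ acts by a positive multiple of it on a line in some representation of $G$. A trivial vector bundle has no line subbundle of positive degree. So the trivial $G$-bundle has no $P$-reduction of positive $\varepsilon\nu$-degree, and the stalks vanish.
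\end{proof}

\begin{prop}\label{key}
In Setup \ref{setup}, if $x\ast A=0$ and $N\ast A=0$, then $\varphi$ is strongly semisimple.
\end{prop}

\begin{proof}
Choose splittings for $A$. The unit $A\to K_N\ast A$ has a retraction $r$. Indeed, for $K'=\cone(N:\fv^\ast\to\oo)$ the map $A\to K'\ast A$ has a retraction by hypothesis. Hence so does $A\to K'^{\otimes k}\ast A$ for every $k$. This last map factors through $\operatorname{Sym}^k(K')\ast A$, and $\operatorname{Sym}^k(K')=K_N$ for $k\geq\dim\fv$. In the same way, $A\to K_x\ast A$ has a retraction.

\smallskip

\emph{Step 1: a class of degree $n$.} Write $\mc H_0$ for the part of $\mc H$ of $\nu$-weight zero. Let $J\subseteq\mc H_0(A,A)$ be spanned by the products $e'e$ with $e\in\mc H_0(A,\mc P\ast A)$, $e'\in\mc H_0(\mc P\ast A,A)$ and $\mc P$ negative. This is a two-sided ideal, and by the Leibniz rule it is stable under the $\iota_k$. By Lemma \ref{orthogonal}, $J$ kills the nonzero map $i^1_!\Ind_P(\sigma)\to A$ given by $\pi$. So $1\notin J$.

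Let $\beta_1,\dots,\beta_n\in\mc H_0^1(A,A)$ be the components of
\[
(\fs^\ast\ast r)\circ a_1(A):\ A\to\fs^\ast\ast A[1].
\]
Since $r$ is a retraction of the unit, $\iota_k(r)$ vanishes on $A$. It therefore factors through $\cone(\oo\to K_N)\ast A$, and this cone is negative. Lemma \ref{Atiyah} and the Leibniz rule now show that, after possibly changing the sign of $a_1$,
\[
\iota_k(\beta_k)\equiv1\quad\text{and}\quad\iota_k(\beta_l)\equiv0\ \ (k\neq l)\pmod J.
\]
Summing over permutations $u$ of $\{1,\dots,n\}$, put
\[
\omega=\sum_u\operatorname{sgn}(u)\,\beta_{u(1)}\cdots\beta_{u(n)},\qquad\Theta=\sum_u\operatorname{sgn}(u)\,\iota_{u(n)}\cdots\iota_{u(1)} .
\]
Then $\Theta(\omega)\equiv(n!)^2\pmod J$. The group $S$ acts on $\omega$ and $\Theta$ by inverse characters, so $\Theta(\omega)$ lies in $\End(A)=\Lambda$. As $1\notin J$, it is a nonzero scalar.

\smallskip

\emph{Step 2: $S^\circ$ is a torus.} The character $\epsilon=\det\fs^\ast$ lies in $\Rep(R)$, and $\omega$ is a nonzero map $A\to\epsilon\ast A[n]$. By Corollary \ref{linear} and Proposition \ref{exact}, it is a nonzero element of $\Ext^n_{G(E)}(\rho,\rho')$ for a representation $\rho'$, namely the component of $\epsilon\ast\rho$ in the block of $\rho$. The projective dimension of $\rho$ is the split rank of the centre of $M$ (see \cite[Ch.~IV]{Bern} and \cite[\S III.3]{SS}), and this equals $\dim Z$. So $n\leq\dim Z$, and hence $S^\circ=S_\psi^\circ=Z$.

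\smallskip

\emph{Step 3: $\pi$ splits.} This step is a form of Higman's criterion. Put $B=i^1_\ast\Ind_P(\sigma)$. By Step 2, $\fs$ lies in $\Rep(R)$. Corollary \ref{Nakayama} for $M$ gives $x\ast i^1_!\sigma=0$, and then $x\ast B=0$ by Lemma \ref{Eis linear}(3) and Corollary \ref{linear}. Choose a splitting for $B$. We have $\iota_k(\pi)=0$ for all $k$, because $\Hom(B,\fs\ast A[-1])=0$ by Proposition \ref{exact}.

The functor $\epsilon\ast-$ is exact and $\Ext^{n+1}(\rho,-)=0$. So $\omega=\pi\omega'$ for some $\omega':A\to\epsilon\ast B[n]$. Then $\Theta(\omega)=\pi\Theta(\omega')$, and $\Theta(\omega')$ is $S$-invariant of degree zero. Thus a multiple of $\Theta(\omega')$ is a section of $\pi$.

\smallskip

\emph{Step 4: $\fv=0$.} Let $\delta\in\Rep(S)$ be positive, and put $C=i^{1\ast}(\delta\ast A)$. Write $C_P$ for its normalized Jacquet module. By second adjointness and Lemma \ref{orthogonal},
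\[
\RHom(\sigma,C_P)=\RHom(\Ind_{\overline P}(\sigma),C)=0.
\]
The complex $C_P$ is bounded with finite length cohomology, and $\sigma$ is the only irreducible representation in its block. So $C_P$ has no component in this block, and $\RHom(C,\Ind_P(\sigma))=\RHom(C_P,\sigma)=0$. By Step 3,
\[
\RHom(A,\delta^\ast\ast A)=\RHom(C,\rho)=0 .
\]
As $\mc P_2$ is negative, it follows that $a_2(A)=0$. By Lemma \ref{Atiyah}, $\theta_2\ast A=0$. But $A\to K_x\ast A$ has a retraction and $W$ is faithful, so this forces $\fv=0$. We conclude by Corollary \ref{criteria}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Take $\rho$ as in Setup \ref{setup}. Suppose that for $b=1$ and every pair $(\mu_1,\mu_2)$, formula \eqref{formula} holds with some complexes $C_\delta$. We show that $\varphi$ is strongly semisimple.

By assumption, each element of $W_{E_1}$ acts on the left side of \eqref{formula} by an endomorphism which is killed by a separable polynomial. Apply this to a power of $\Fr$, and to an element $\gamma$ of inertia with $\varphi(\gamma)=1$ and $t_\ell(\gamma)\neq0$. By Theorem \ref{main}(1) and uniqueness of Jordan decompositions, $x_1=N_1=0$. Summing over the irreducible constituents of $W$ and $W^\ast$, we see that $x\otimes1$ and $N\otimes1$ act by zero on $i^{1\ast}((W\otimes W^\ast)\ast A)$.

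The composite of $x\otimes1$ with the evaluation $W\otimes W^\ast\to\oo$ is the split surjection $W\otimes W^\ast\to\fs^\ast$ followed by $x:\fs^\ast\to\oo$. Hence $i^{1\ast}(x\ast A)=0$. Since the target of $x\ast A$ is $i^1_\ast\rho$, adjunction gives $x\ast A=0$. In the same way $N\ast A=0$, and Proposition \ref{key} applies.
\end{proof}

\begin{rema}
We end by stating what the converse does not cover.
\begin{enumerate}
\item We expect that \eqref{formula} fails for $b=1$ for \emph{every} $\rho$ whose parameter is not strongly semisimple. For non-generic $\varphi$ we have proved this only for the representations in Setup \ref{setup}. In particular, we do not treat supercuspidal $\rho$ with non-generic parameter. The main missing point is that the ideal $J$ in Step 1 is proper.

\smallskip

\item The proof uses two legs, and it detects the failure of \eqref{formula} in the derived category. It does not rule out that the formula holds at further parameters for a single cocharacter, or on individual cohomology groups.
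\end{enumerate}
\end{rema}

\end{document}
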